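\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

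\title[Twisted stable cohomology of mapping class groups]{Chord diagrams, polynomial functors, and twisted stable cohomology of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stable rational cohomology of mapping class groups with coefficients in the duals of the truncated group rings and truncated Malcev Lie algebras of the surface group, at every depth. More generally, for coefficients dual to any polynomial functor of the surface group, we show that the stable cohomology is free over the ring of Miller--Morita--Mumford classes, and we express its generators as Ext groups into explicit functors of chord diagrams. This extends the calculations of Looijenga and Kawazumi from symplectic coefficients to representations that see arbitrarily many layers of the Johnson filtration. The main step is a proof that a chain complex of labeled set partitions has homology only in its top degree.
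\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary component. Write $\Gamma_g$ for its mapping class group and $\pi_g$ for its fundamental group, based on the boundary. This paper concerns the cohomology of $\Gamma_g$, for large $g$, with coefficients in representations built from nilpotent quotients of $\pi_g$. These have the form $M(\pi_g)$, where $M$ is a \emph{polynomial functor} from free groups to rational vector spaces; see \S\ref{sec:functors}. Examples include:
\begin{enumerate}
\item the tensor powers of $H=H_1(\Sigma_g;\Q)$;
\item the truncated group rings $\Q\pi_g/I^{N+1}$, where $I$ is the augmentation ideal;
\item the Malcev Lie algebras of the nilpotent quotients $\pi_g/\gamma_{N+1}\pi_g$; and
\item the rational homology groups of these nilpotent quotients.
\end{enumerate}

\noindent Let $\Gamma$ and $\pi$ be the colimits of $\Gamma_g$ and $\pi_g$ as $g\to\infty$. By the theorem of Madsen and Weiss \cite{MW},
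\[
K:=H^*(\Gamma;\Q)=\Q[\kappa_1,\kappa_2,\ldots],\qquad \deg\kappa_i=2i.
\]
The problem we solve is to compute the stable homology $\varinjlim H_*(\Gamma_g;M(\pi_g))$, or equivalently its dual, the $K$-module $H^*(\Gamma;M(\pi)^\vee)$.

The answer is most explicit for group rings. For $r\geq1$, put
\[
\cO_{r,N}=\big(\Q[\pi^r]/I^{N+1}\big)^\vee,
\]
the space of polynomial functions of degree at most $N$ on $r$-tuples of based loops. Define integers $f_r(n)$ and $p(n,k)$ by
\begin{align}
\sum_{n}f_r(n)\,t^n&=\sum_{m\geq0}\stir{m+r}{r}\,t^m(1-t)^{m+r},\label{eq:f}\\
\sum_{n,k}p(n,k)\,t^n\frac{x^k}{k!}&=\exp\Big(\frac{e^{tx}-1}{t(1-t)}-x\Big),\label{eq:p}
\end{align}
where the brackets denote unsigned Stirling numbers of the first kind.

\begin{theorem}\label{thm:groupring}
The $K$-module $H^*(\Gamma;\cO_{r,N})$ is free. It has a basis consisting of $\sum_{2n\leq N}f_r(n)$ classes of degree $0$ and, for each integer $n>N/2$, exactly
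\[
\sum_{k=0}^N(-1)^{N-k}\binom{k+r-1}{k}\,p(n,k)
\]
classes of degree $2n-N$.
\end{theorem}

\noindent In particular, there is no cohomology in odd degrees when $N$ is even. The sequence $f_1(n)$ begins $1,0,0,1,6,34,216,1566$. Thus the first nonconstant polynomial function of a single loop that is invariant under all mapping classes has degree $6$.

To place this result, recall that homological stability for mapping class groups is due to Harer \cite{Harer}, and was extended to twisted coefficients by Ivanov \cite{Ivanov} and, in greater generality, by Randal-Williams and Wahl \cite{RWW}. These theorems do not determine the stable values. For the coefficients in (1), which factor through the symplectic group, the stable values were found by Looijenga \cite{Looijenga} and Kawazumi \cite{Kawazumi}. The coefficients in (2) and (3) are different in kind, since the kernel of the action is a term of the Johnson filtration whose depth grows with $N$. They are iterated extensions of symplectic representations, and the difficulty lies in the connecting homomorphisms.

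Few calculations with non-symplectic coefficients of this kind are available. The closest that we know are those of Kawazumi and Souli\'e \cite{KS} for the first homology of the unit tangent bundle, where the stable cohomology can fail to be free over $K$. Moriyama's representations \cite{Moriyama} also see the whole Johnson filtration, but they are defined by configuration spaces, so that Poincar\'e duality relates them directly to surfaces with marked points. For the groups $\Aut(F_g)$, the corresponding problem was solved for all polynomial functors by Djament and Vespa \cite{DV} and Djament \cite{Djament}, in terms of functor homology. As far as we know, it has remained open for mapping class groups.

Our solution has the same form as theirs, with a new ingredient. Let $\cF_n(r)$ be the space of diagrams with $n$ oriented chords on $r$ strands, modulo the relations for flat virtual tangles recalled in \S\ref{sec:diagrams}. The dual spaces form a polynomial functor $\cW_n$ on free groups, with $\cW_n(F_r)=\cF_n(r)^\vee$.

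\begin{theorem}\label{thm:functor}
For every polynomial functor $M$ with finite dimensional values, there is an isomorphism of graded $K$-modules, natural in $M$,
\[
H^*(\Gamma;M(\pi)^\vee)\ \cong\ K\otimes\bigoplus_{n\geq0}\Ext^*(M,\cW_n).
\]
\end{theorem}

\noindent Here Ext is taken in the category of analytic functors. In particular, the stable cohomology is free over $K$ in all of the examples (1)--(4).

Both theorems come from a combinatorial statement. Beilinson's description of $\Q\pi/I^{N+1}$ relates our cohomology groups to those of the fiber powers of the universal surface. Stratifying the fiber powers by diagonals gives finite chain complexes $P^{(n)}(r)$, spanned by labeled partitions of points on $r$ strands and concentrated in degrees at most $2n$.

\begin{theorem}\label{thm:complex}
The homology $H_k(P^{(n)}(r))$ vanishes for $k\neq 2n$. For $k=2n$ it is $\cF_n(r)^\vee$, which has dimension $f_r(n)$.
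\end{theorem}

The vanishing is the new point, and the description of the top degree overlaps with earlier work. Bar-Natan, Halacheva, Leung, and Roukema computed $\dim\cF_n(1)$ for $n\leq5$ \cite{BHLR}. The normal form for chord diagrams that we use is due to Chu \cite{Chu}, who gave bases for spaces of flat diagrams. The duality between set partitions and the six-term relation appears in work of Bartholdi, Enriquez, Etingof, and Rains \cite{BEER}. For $r=1$, the equivalence relation on permutations that arises in \S\ref{sec:cubes} was analyzed by Stanley \cite{Stanley}. We upgrade these normal forms to acyclicity statements. A weight argument, in the spirit of Hain's splittings \cite{Hain}, then separates the different values of $n$ in Theorem~\ref{thm:functor}.

All of our results are rational and stable, and concern surfaces with one boundary component. We make no claim about torsion or about the optimal stable range.

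\section{Polynomial functors and chord diagrams}

In this section we define the coefficient systems and the functors $\cW_n$. All vector spaces are over $\Q$.

\subsection{Polynomial functors}\label{sec:functors}

A function from a group $G$ to a vector space is \emph{polynomial of degree at most $N$} if its linear extension to $\Q G$ vanishes on $I^{N+1}$. Degrees add under multiplication of functions. If $G$ is free of finite rank, the scalar polynomial functions of degree at most $N$ on $G^r$ are spanned by the products of Magnus coefficients of the $r$ entries that have total degree at most $N$. It follows that composing with a map $G^s\to G^r$ given by words does not raise the degree. The same holds for $G=\pi$, since the condition can be tested on each $\pi_g$.

Let $\gr$ be the category of finitely generated free groups, and let $F_r$ be the free group of rank $r$.

\begin{definition}
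A functor $M$ from $\gr$ to vector spaces is \emph{polynomial of degree at most $N$} if, for all $r$ and all $G\in\gr$, the map
\[
G^r=\Hom(F_r,G)\longrightarrow\Hom(M(F_r),M(G))
\]
is polynomial of degree at most $N$. A functor is \emph{analytic} if it is the union of its polynomial subfunctors. We write $M(\pi)=\varinjlim M(\pi_g)$.
\end{definition}

This is the usual notion; see \cite{DPV} for background. Analytic functors are closed under subfunctors, quotients, and direct sums. They form a Grothendieck category $\An$, generated by the polynomial functors $G\mapsto\Q[G^r]/I^{N+1}$.

If $M$ has degree at most $N$ and $r>N$, then the identity of $M(F_r)$ is a linear combination of maps induced by endomorphisms of $F_r$ that send some basis elements to $1$ and fix the others. So $M=0$ as soon as $M(F_N)=0$. Consequently a polynomial functor with finite dimensional values has finite length, and $\An$ is locally noetherian. For such a functor $M$, the groups $\Ext^i(M,-)$ commute with direct sums.

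The assignment $F_r\mapsto\cO_{r,N}$ is a subfunctor of the functor of all functions on $\Hom(F_r,\pi)$. It has degree at most $N$, because composition with a fixed homomorphism $G\to\pi$ is a homomorphism $G^r\to\pi^r$. The group $\Gamma$ acts on this functor. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\Hom(M,\cO_{-,N})=M(\pi)^\vee\qquad\text{if $M$ has degree at most $N$.}
\end{equation}
Indeed, the right side classifies maps from $M$ to the functor of all functions, and the degree condition says that these maps land in $\cO_{-,N}$.

\subsection{Chord diagrams}\label{sec:diagrams}

Fix $r$ oriented intervals, called \emph{strands}, placed in a row from left to right. A \emph{chord diagram} is a finite set of interior points of the strands, up to isotopy, matched in ordered pairs called \emph{chords}. Let $\cD_n(r)$ be the span of the diagrams with $n$ chords, where reversing a chord changes the sign. Unless otherwise stated, we orient each chord from its left end $L$ to its right end $R$. A \emph{kink} is a chord whose ends are consecutive points of one strand.

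\begin{definition}
The space $\cF_n(r)$ is the quotient of $\cD_n(r)$ by all diagrams containing a kink and by the \emph{six-term relations}
\begin{equation}\label{eq:6T}
[a_{12},a_{13}]+[a_{12},a_{23}]+[a_{13},a_{23}]=0.
\end{equation}
Here $1,2,3$ are disjoint short segments of the strands that miss the other chords, $a_{ij}$ is a chord from segment $i$ to segment $j$, and the order of a product records the order of the two ends on the common segment.
\end{definition}

The associated graded of $\Q[\pi_g^r]$ for the $I$-adic filtration is $T(H)^{\otimes r}$, where $T(H)$ is the tensor algebra. For $g\geq n$, classical invariant theory identifies the symplectic coinvariants of its degree $2n$ part with $\cD_n(r)$. Thus $F_r\mapsto\cD_n(r)$ is a contravariant functor on $\gr$. Concretely, multiplication of loops concatenates strands, the diagonal doubles a strand and sums over all ways to distribute its points, and inversion reverses a strand with one sign for each of its points.

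We put $\cW_n(F_r)=\cF_n(r)^\vee$. This is a subfunctor of $\cD_n^\vee$, as will also follow from the proof of Proposition~\ref{prop:limit}.

\section{The partition complex}

In this section we prove Theorem~\ref{thm:complex}. The number $r$ of strands is fixed and omitted from the notation.

\subsection{Cells and differentials}

\begin{definition}
A \emph{labeled partition} of a finite set is a partition into blocks $b$, each carrying an integer label $j(b)\geq0$. Its \emph{weight} is $n=m+s$, where
\[
m=\sum_b(|b|-1),\qquad s=\sum_b j(b).
\]
It is \emph{reduced} if every singleton block has positive label. A \emph{cell} is a finite set of points on the strands, up to isotopy, together with a reduced labeled partition.
\end{definition}

By the exponential formula, the number $p(n,k)$ in \eqref{eq:p} counts the reduced labeled partitions of weight $n$ of a set with $k$ elements. Let $P^{(n)}_k$ be the span of the cells of weight $n$ with $k$ points. Then
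\begin{equation}\label{eq:dimP}
\dim P^{(n)}_k=\binom{k+r-1}{k}\,p(n,k).
\end{equation}

Number the points of a cell from left to right. If the points $i$ and $i+1$ lie on the same strand, let $d_i$ merge them into one point. If they belonged to different blocks, these blocks are united and their labels are added. If they belonged to the same block, its label is raised by one. Put
\[
\partial=\sum_i(-1)^{i-1}d_i.
\]
The result of two merges does not depend on their order, so $\partial^2=0$. This defines the complex $P^{(n)}$, and we write $P=\bigoplus_nP^{(n)}$.

Write $\partial=\partial'+\partial''$, where $\partial'$ collects the merges between different blocks. Then $\partial'$ preserves $(m,s)$, while $\partial''$ changes it to $(m-1,s+1)$. Thus $P$ is a double complex. Every cell satisfies $k\leq2m+s$. Equality holds exactly when each block is a pair with label $0$ or a singleton with label $1$. We regard such a cell as a chord diagram with $m$ chords and $s$ \emph{dots}.

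\subsection{Merging different blocks}

A \emph{valley} in a chord diagram is a right end followed immediately by a left end on the same strand. A diagram is \emph{standard} if it has no valley, so that each strand reads $L\cdots LR\cdots R$. The \emph{gaps} of a diagram with $m$ chords are the $2m+r$ intervals into which its points cut the strands.

The \emph{core} of a cell is obtained by deleting its singleton blocks and forgetting the labels. We resolve the core into a chord diagram with $m$ chords as follows. Replace the first point of each block by $L$, its last point by $R$, and every other point by two consecutive points $RL$. Join the $L$ at each point to the $R$ at the next point of its block. The cores with a given resolution $D$ correspond to the sets of valleys of $D$, namely those valleys that are closed up to single points.

Let $\alpha$ be the number of pairs consisting of a letter $L$ and a later letter $R$ in the resolution.

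\begin{lemma}\label{lem:alpha}
Let $x<y$ be consecutive points of a strand that lie in different blocks of the core. If $x$ is last in its block and $y$ is first in its block, then merging them preserves the resolution. Otherwise, merging them strictly decreases $\alpha$.
\end{lemma}

\begin{proof}
The first assertion is clear. A point carries an $R$ exactly when it has a predecessor in its block, and an $L$ exactly when it has a successor.

Suppose both $x$ and $y$ carry an $R$. After the merge, the later of the first points of the two blocks changes from $L$ to $RL$, and the merged point keeps only one $R$. So an $R$ has moved to the left past at least one $L$. Similarly, if both carry an $L$, then an $L$ moves to the right past at least one $R$. Either move decreases $\alpha$. The letters remaining at $x$ and $y$ are then put in the order $RL$, which does not increase $\alpha$.

If neither move occurs, then $x$ and $y$ carry one letter each, and these letters differ. In that case $\alpha$ decreases unless $x$ carries $R$ and $y$ carries $L$.
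\end{proof}

For a chord diagram $D$ and a chord end $x$, let $\zeta_x$ be the gap before $x$ minus the gap after $x$. Let $U_D$ be the span of the gaps modulo the \emph{slide relations}
\begin{equation}\label{eq:slide}
\zeta_{L}+\zeta_{R}=0,
\end{equation}
one for each chord $(L,R)$.

Let $\cA_{m,s}$ be the dual of the $\partial'$-homology in bidegree $(m,s)$ and top degree $k=2m+s$. It is a quotient of the span of dotted diagrams, and we now write down the relations. Orient a cell by the wedge product of its points. The transpose of $\partial$ splits a point $x$ into consecutive points $x',x''$, and acts on orientations as the odd derivation $x\mapsto x'\wedge x''$. For a dotted diagram we use instead the orientation $\prod(L\wedge R)$, the product over all chords, times the wedge of the dots in a chosen order. Thus dots anticommute.

A cell of degree $2m+s-1$ has exactly one block that is neither a chord nor a dot. There are three possibilities.
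\begin{itemize}
\item A singleton with label $2$. The relation says that a diagram with two consecutive dots in one gap is zero.
\item A pair with label $1$. The four splittings place a dot before or after one of its ends, and give \eqref{eq:slide}.
\item A triple $x<y<z$ with label $0$. Splitting $x$, $y$, and $z$ in $x\wedge y\wedge z$ gives $-[a_{12},a_{13}]$, $-[a_{12},a_{23}]$, and $-[a_{13},a_{23}]$, respectively. The relation is \eqref{eq:6T}.
\end{itemize}
In particular, placing dots in gaps defines a map $\bigwedge^sU_D\to\cA_{m,s}$ for each diagram $D$ with $m$ chords.

\begin{proposition}\label{prop:first}
In bidegree $(m,s)$, the homology of $\partial'$ is concentrated in degree $2m+s$. Moreover,
\[
\bigoplus_D{\textstyle\bigwedge^s}U_D\longrightarrow\cA_{m,s}
\]
is an isomorphism, where $D$ runs over the standard diagrams with $m$ chords.
\end{proposition}

\begin{proof}
Filter by $\alpha$. By Lemma~\ref{lem:alpha}, the associated graded differential consists of the merges that involve a singleton block and the merges that close a valley. These preserve the resolution. So the associated graded complex is a direct sum of complexes $P_D$, one for each chord diagram $D$.

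Record a label $j$ by the monomial $e^j\in\Q[e]$. The singletons lying in one gap, together with the labels of the blocks on its two sides, form the normalized two-sided bar construction of $\Q[e]$, with terms
\begin{equation}\label{eq:bar}
\Q[e]\otimes(e\Q[e])^{\otimes u}\otimes\Q[e],\qquad u\geq0.
\end{equation}

Suppose $D$ has a valley $v$. In a cell of $P_D$, either $v$ is closed to a single point, or it is open and contains some singletons. When it is open, its two ends lie in different blocks. Filter $P_D$ by the number of points other than those at or inside $v$. The associated graded complex is a direct sum of copies of \eqref{eq:bar}, augmented by the multiplication map to $\Q[e]$ that closes $v$. The augmented bar resolution is exact, so $P_D$ is acyclic.

Suppose $D$ is standard. Then every cell of $P_D$ has core $D$. The complex $P_D$ is obtained by tensoring one bar resolution for each gap with the polynomial ring on variables $e_a$, indexed by the chords. The outer factors of \eqref{eq:bar} act through the variables of the adjacent chords, and through zero at the end of a strand. Each bar resolution is homotopy equivalent, as a complex of bimodules, to the two-term complex given by multiplication by $e\otimes1-1\otimes e$, whose generator is a dot.

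Thus $P_D$ is quasi-isomorphic to the Koszul complex on a family of linear forms in the $e_a$, one for each gap. Reading along each strand from its beginning, we see that these forms span all linear forms. The homology is therefore the exterior algebra on the linear relations among them, and it lies in degree $2m+s$. Its dual is the cokernel described by the first two kinds of relations above, which is $\bigwedge^sU_D$.

The associated graded homology lies in a single degree, so the spectral sequence of the filtration degenerates. The map in the statement is an isomorphism on associated graded spaces, and hence an isomorphism.
\end{proof}

\subsection{Merging within a block}\label{sec:cubes}

The transpose of $\partial''$ induces a differential
\[
\delta\colon\cA_{m,s}\longrightarrow\cA_{m+1,s-1}.
\]
It is the odd derivation that replaces a dot by a kink. We describe it in terms of standard diagrams.

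Let $D$ be standard. Write $\zeta_a=\zeta_L$ for a chord $a=(L,R)$. Write $\mu_i$ for the \emph{middle gap} of strand $i$, which follows all its left ends and precedes all its right ends. The $m+r$ elements $\zeta_a,\mu_i$ span $U_D$. They form a basis, since $U_D$ has $2m+r$ generators and $m$ relations.

Let $\theta_iD$ be obtained by inserting a kink in the middle gap of strand $i$. Let $D_a^{\parallel}$ and $D_a^{\times}$ be obtained by replacing $a$ with two chords whose left ends are consecutive and whose right ends are consecutive, nested in the first case and crossed in the second. All these diagrams are standard.

\begin{lemma}\label{lem:delta}
On the monomial basis of $\bigoplus_D\bigwedge U_D$, the differential $\delta$ removes one factor at a time, with the usual Koszul sign. Removing $\mu_i$ replaces $D$ by $\theta_iD$, and removing $\zeta_a$ replaces $D$ by $D_a^\parallel-D_a^\times$.
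\end{lemma}

\begin{proof}
Represent $\zeta_a$ by a dot immediately before the left end of $a$, minus a dot immediately after it. The assertion for $\mu_i$ is then clear. For $\zeta_a$, delete $a$ and apply \eqref{eq:6T}, with segments $1$ and $2$ side by side at its left end and segment $3$ at its right end. Two of the four terms of $[a_{12},a_{13}]+[a_{12},a_{23}]$ cancel. What remains is $a$ with a kink just before its left end, minus $a$ with a kink just after it. The third commutator is $D_a^\times-D_a^\parallel$. The other dots keep their positions relative to their own chords and middle gaps.
\end{proof}

Let $\cA'\subset\cA$ be the subcomplex spanned by the monomials without any $\mu_i$. By Lemma~\ref{lem:delta}, it is the cellular chain complex of a cube complex $X$ whose vertices are the standard diagrams. A diagram with $s$ marked chords gives an $s$-cube. The vertices of this cube are obtained by doubling each marked chord in either of the two ways.

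\begin{lemma}\label{lem:cubes}
Every component of $X$ is contractible.
\end{lemma}

\begin{proof}
Number the chords of a standard diagram $D$ in the order of their left ends. Let $T(D)$ be the set of $i$ such that chords $i$ and $i+1$ have consecutive left ends on a strand and consecutive right ends on a strand. Call a set of integers \emph{sparse} if no two of its elements differ by one. For a sparse set $S\subseteq T(D)$, let $D^S$ be obtained by exchanging the right ends of chords $i$ and $i+1$ for each $i\in S$. The cubes containing $D$ correspond to the sparse subsets of $T(D)$.

Let $w(i)$ be the position of the right end of chord $i$. If $i$ and $i+1$ both belong to $T(D)$, then $w(i),w(i+1),w(i+2)$ is a monotone run of consecutive positions. It follows that an element of $T(D)$ belongs to $T(D^S)$ exactly when it does not differ by one from an element of $S$.

Now choose $D$ in a given component with $|T(D)|$ maximal. We claim that $T(D^S)\subseteq T(D)$ for every sparse $S\subseteq T(D)$. Suppose instead that $i\in T(D^S)\smallsetminus T(D)$. Only the exchanges at $i\pm1$ affect this condition, so we may assume $S\subseteq\{i-1,i+1\}$. The only elements of $T(D)$ that could then be missing from $T(D^S)$ are $i+2$, when $i+1\in S$, and $i-2$, when $i-1\in S$.

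Suppose $i+1\in S$. In $D^S$, the right ends of chords $i,i+1,i+2$ form a monotone run. So, in $D$, the right end of chord $i+2$ is the middle point of this run, and both of its neighbors belong to chords numbered at most $i+1$. Hence $i+2\notin T(D)$. The case $i-1\in S$ is symmetric. Thus $T(D^S)$ strictly contains $T(D)$, a contradiction.

It follows that the component is the union of the faces $[0,1]^S$ of the cube $[0,1]^{T(D)}$, for $S$ sparse. This union contracts linearly to the origin.
\end{proof}

\begin{proposition}\label{prop:second}
The homology of $(\cA,\delta)$ vanishes for $s>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:delta}, $\cA$ is the Koszul complex of the commuting endomorphisms $\theta_1,\ldots,\theta_r$ of $\cA'$. By Lemma~\ref{lem:cubes}, we may replace $\cA'$ by $H_0(X)$. This is the span of the standard diagrams modulo the relations $D_a^\parallel=D_a^\times$.

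Let $\lambda_i$ send a standard diagram to the sum of all diagrams obtained by deleting one chord with both ends on strand $i$. This respects the relations, since deleting either chord of the doubled pair gives $D$ on both sides. The operators $\lambda_i$ commute, lower the number of chords, and satisfy
\[
\lambda_i\theta_j-\theta_j\lambda_i=\begin{cases}1&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\]
In characteristic zero, Taylor's formula then gives
\[
H_0(X)\cong\Q[\theta_1,\ldots,\theta_r]\otimes\bigcap_i\ker\lambda_i.
\]
So $H_0(X)$ is free over $\Q[\theta_1,\ldots,\theta_r]$, and its higher Koszul homology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Apply Propositions~\ref{prop:first} and~\ref{prop:second} to the spectral sequence of the double complex $P^{(n)}$. The homology lies in $(m,s)=(n,0)$ and degree $k=2n$. Its dual is $\cA_{n,0}/\delta\cA_{n-1,1}=\cF_n(r)$.

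Let $c(m,r)$ be the number of standard diagrams with $m$ chords on $r$ strands. The last strand is either empty or finishes with a right end. In the second case, delete that chord. Its left end can be put back in $m-1+r$ ways. Hence
\[
c(m,r)=c(m,r-1)+(m+r-1)\,c(m-1,r),
\]
and so $c(m,r)=\stir{m+r}{r}$. Since $\dim\cA_{m,s}=c(m,r)\binom{m+r}{s}$, taking Euler characteristics gives \eqref{eq:f}.
\end{proof}

\begin{example}
For $r=1$ and $n=3$, the chain groups in degrees $6,5,\ldots,1$ have dimensions $15,25,17,8,3,1$. Their alternating sum is $1=f_1(3)$.
\end{example}

\section{Fiber powers of the universal surface}

We now connect the partition complex to the mapping class group. Let $E\to B\Gamma_g$ be the universal $\Sigma_g$-bundle, trivialized near the boundary. It has a section given by the base point. Write $E^k$ for its $k$-fold fiber power.

\subsection{Diagonal classes}

Replacing each fiber by its interior does not change the homotopy type of $E^k$. After this replacement, a labeled partition $c$ of $\{1,\ldots,k\}$ determines a proper fiberwise embedding $\iota_c$ of a smaller fiber power, with one factor for each block, onto a partial diagonal. Its normal bundle is oriented. Let $e_b$ be the Euler class of the vertical tangent bundle of the factor indexed by $b$, and put
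\[
\nu_c=(\iota_c)_!\prod_be_b^{\,j(b)}\ \in\ H^{2n}(E^k;\Q),
\]
where $n$ is the weight of $c$. The following is a form of the calculations in \cite{Looijenga,Kawazumi}. We include the argument because we need the structure maps.

\begin{proposition}\label{prop:diagonals}
Fix $k$. In any fixed range of degrees and for all large $g$, the $K$-module $H^*(E^k;\Q)$ is free on the classes $\nu_c$. These classes are compatible with stabilization in $g$, and they have the following properties.
\begin{enumerate}
\item Pullback along a map forgetting a point adjoins a singleton with label $0$.
\item Restriction to the diagonal $x_i=x_{i+1}$ sends $\nu_c$ to $\nu_{d_ic}$.
\item If $c$ is reduced, then $\nu_c$ restricts to zero where any given point is the base point.
\end{enumerate}
\end{proposition}

\begin{proof}
Stratify $E^k$ by the partition recording which points coincide. A stratum with $u$ blocks is a classifying space for the mapping class group of $\Sigma_g$ with $u$ ordered marked points. Its stable cohomology is $K[e_1,\ldots,e_u]$; see \cite{Harer,BT,MW}. The strata have even codimension. So, in the stable range, the Gysin spectral sequence lies in even degrees and degenerates. The classes $\nu_c$ give a $K$-basis of the associated graded module.

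Compatibility with stabilization and (1) follow from the definition. If $i$ and $i+1$ lie in different blocks, the two diagonals meet transversally. If they lie in the same block $b$, the excess bundle is the vertical tangent bundle of that factor, and it contributes $e_b$. This proves (2).

For (3), move the base point slightly into the collar, and push all other points away from the collar. The resulting locus misses every diagonal involving the given point. Moreover the vertical tangent bundle is trivial along the base point section, so a singleton with positive label also gives zero.
\end{proof}

\subsection{Truncated group rings}

The spaces $\Sigma_g^k$ form a cosimplicial space. The cofaces repeat a coordinate or insert the base point at either end, and the codegeneracies forget a coordinate. Take singular chains, normalize in the cosimplicial direction, and truncate to $k\leq N$. A theorem of Beilinson \cite[Proposition~3.4]{DG} identifies the zeroth homology of the resulting total complex with $\Q\pi_g/I^{N+1}$. Up to standard signs, the isomorphism sends a loop $\gamma$ to the simplices
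\[
(t_1\leq\cdots\leq t_k)\longmapsto(\gamma(t_1),\ldots,\gamma(t_k)),\qquad k\leq N.
\]
It is natural for based maps. There is no homology in other degrees, because the normalized homology of $\Sigma_g^k$ is $H^{\otimes k}$, in degree $k$.

For $r$ loops, use the $r$-fold cosimplicial space with terms $\Sigma_g^{k_1}\times\cdots\times\Sigma_g^{k_r}$, truncated to $k_1+\cdots+k_r\leq N$. By the Eilenberg--Zilber theorem, its total homology is again concentrated in degree zero, where it is
\[
(\Q\pi_g)^{\otimes r}\Big/\sum_{k_1+\cdots+k_r=N+1}I^{k_1}\otimes\cdots\otimes I^{k_r}=\Q[\pi_g^r]/I^{N+1}.
\]

\begin{proposition}\label{prop:ss}
Filter $\cO_{r,N}$ by the submodules $\cO_{r,k}$. The resulting spectral sequence of $K$-modules, converging to $H^*(\Gamma;\cO_{r,N})$, has
\[
(E_1,d_1)\cong(K\otimes P_{\leq N}(r),\,1\otimes\partial).
\]
Here $K^a\otimes P^{(n)}_k(r)$ has filtration $k$ and total degree $a+2n-k$. The spectral sequence degenerates at $E_2$.
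\end{proposition}

\begin{proof}
Apply the cosimplicial construction fiberwise to $E$, and take cochains. Let $T_N$ be the normalized total complex, truncated to $k=k_1+\cdots+k_r\leq N$, with $q$-cochains on $E^k$ in degree $q-k$. The cohomology of the corresponding complex for one fiber lies in degree zero. So the Serre spectral sequence identifies
\[
H^*(T_N)=H^*\big(\Gamma_g;(\Q[\pi_g^r]/I^{N+1})^\vee\big),
\]
compatibly with the subcomplexes $T_k$ and their quotients.

The $E_1$ page of the filtration by the $T_k$ is the normalized complex of the $r$-fold simplicial vector space $H^*(E^{k_1+\cdots+k_r};\Q)$. By Proposition~\ref{prop:diagonals}, in the stable range normalization discards the partitions that are not reduced, the outer faces vanish, and the inner faces are the maps $d_i$. So the differential is $\partial$, up to an overall sign.

For fixed $N$ and fixed total degree, these terms stabilize as $g\to\infty$, in a range independent of $r$. Homology commutes with the colimit over $g$, and our cohomology groups are its duals. So the stable spectral sequence is the one for $\Gamma$.

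By Theorem~\ref{thm:complex}, the part of $E_2$ of filtration $k<N$ lies in even total degree. The part of filtration $N$ lies in total degrees congruent to $N$ modulo $2$. If $N$ is even, all further differentials therefore vanish. If $N$ is odd, map to the spectral sequence for $N+1$. This map is an isomorphism on $E_2$ in filtrations $k<N$, which contain the targets of all differentials. By induction on the page, these differentials vanish as well.
\end{proof}

\subsection{Invariant functions and weights}

Let $\cV_N$ be the functor $F_r\mapsto H^0(\Gamma;\cO_{r,N})$, and let $\cV=\bigcup_N\cV_N$.

\begin{proposition}\label{prop:limit}
We have $\cV_{2n+1}=\cV_{2n}$, and $\cV_{2n}/\cV_{2n-1}\cong\cW_n$ as functors. Cup product gives an isomorphism
\[
K\otimes\cV(F_r)\ \xrightarrow{\ \cong\ }\ \varinjlim_NH^*(\Gamma;\cO_{r,N}).
\]
\end{proposition}

\begin{proof}
The part of $E_1$ of total degree zero and filtration $k$ consists of the invariant linear forms on the degree $k$ part of $T(H)^{\otimes r}$. It vanishes for odd $k$, and it is the functor $\cD_n^\vee$ for $k=2n$. The normalized class of the diagonal restricts on a fiber to the intersection form, up to sign. So this description agrees with the identification of top cells with chord diagrams, oriented by $\prod(L\wedge R)$.

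By Proposition~\ref{prop:ss} and Theorem~\ref{thm:complex}, the subfunctor of forms that lift to invariants is $\ker\partial=\cW_n$. This proves the first statement. In the colimit over $N$, the $E_\infty$ page is $K\otimes H_*(P(r))=K\otimes\bigoplus_n\cW_n(F_r)$. So the cup product map is an isomorphism on associated graded modules. The filtrations are exhaustive and bounded below, and the result follows.
\end{proof}

\begin{proposition}\label{prop:split}
There is an isomorphism of functors $\cV\cong\bigoplus_n\cW_n$.
\end{proposition}

\begin{proof}
It suffices to split each surjection $\cV_{2n}\to\cW_n$. Choose $g$ so large that $\cV_{2n}(F_r)$ can be computed in genus $g$, for all $r$. Choose a smooth projective curve of genus $g$ over a number field, with a rational point and a nonzero tangent vector there, and fix a prime $\ell$.

The \'etale fundamental group of the moduli stack of such triples is an extension of the absolute Galois group by the profinite completion of $\Gamma_g$ \cite{Oda}. Using the tangent vector as a base point, it acts on the pro-$\ell$ completion of $\pi_g$, extending the action of $\Gamma_g$. It therefore acts on $\Q_\ell[\pi_g^r]/I^{2n+1}$, naturally in $F_r$. Passing to invariant linear forms, we get a Galois action on the filtered functor $\cV_{2n}\otimes\Q_\ell$.

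Take a geometric Frobenius element at a place of good reduction, with residue field of order $q$ prime to $\ell$. Each value of $\cW_m\otimes\Q_\ell$ embeds equivariantly in a direct sum of copies of $H^1(\Sigma_g;\Q_\ell)^{\otimes2m}$. By Weil's theorem, the eigenvalues there have absolute value $q^m$. The eigenvalues for different $m$ are therefore disjoint, and the primary decomposition splits the filtration over $\Q_\ell$, naturally in $F_r$.

A natural section is a solution to a system of linear equations with rational coefficients. Applying any $\Q$-linear retraction $\Q_\ell\to\Q$ to its matrix entries gives a natural section over $\Q$.
\end{proof}

\section{Applications}

We now prove the two cohomological theorems from the introduction and record some consequences.

\subsection{Group rings and Malcev Lie algebras}

\begin{proof}[Proof of Theorem~\ref{thm:groupring}]
By Proposition~\ref{prop:ss}, $H^*(\Gamma;\cO_{r,N})$ has a finite filtration with associated graded module $K\otimes H_*(P_{\leq N}(r))$. It is therefore free.

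If $2n\leq N$, the truncation does not affect $P^{(n)}(r)$, which contributes $f_r(n)$ generators of degree zero. If $2n>N$, Theorem~\ref{thm:complex} shows that $P^{(n)}_{\leq N}(r)$ has homology only in degree $N$. These classes have cohomological degree $2n-N$. Their number is $(-1)^N$ times the Euler characteristic, which is given by \eqref{eq:dimP}.
\end{proof}

\begin{corollary}
Fix $N$ and put $n=\lfloor N/2\rfloor$. For all large $g$, the space of $\Gamma_g$-invariant polynomial functions of degree at most $N$ on $\pi_g$ has dimension
\[
\sum_{0\leq j\leq n/2}(-1)^j(n-j)!\binom{n-j}{j},
\]
which is asymptotic to $n!/e$.
\end{corollary}

\begin{proof}
The dimension is $\sum_{m\leq n}f_1(m)$. By \eqref{eq:f}, this is the coefficient of $t^n$ in $\sum_m m!\,t^m(1-t)^m$. After division by $n!$, the $j$th term of the displayed sum has absolute value at most $1/j!$ and tends to $(-1)^j/j!$.
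\end{proof}

Let $\mathfrak p_N$ be the Malcev Lie algebra of $\pi/\gamma_{N+1}\pi$. The symmetric group $S_k$ permutes the reduced labeled partitions of $\{1,\ldots,k\}$, and so acts on $P^{(n)}_k(1)$. Put
\[
l(n,k)=\dim\Hom_{S_k}\big(\Lie(k)\otimes\sgn,\,P^{(n)}_k(1)\big),
\]
where $\Lie(k)$ is the multilinear part of the free Lie algebra on $k$ letters.

\begin{corollary}
The $K$-module $H^*(\Gamma;\mathfrak p_N^\vee)$ is free. For each $n\geq1$, put $u=\min(N,2n)$. Then weight $n$ contributes
\[
\sum_{k=1}^u(-1)^{u-k}\,l(n,k)
\]
generators, all of degree $2n-u$, and there are no other generators.
\end{corollary}

\begin{proof}
The completed group ring is the completed enveloping algebra of the Malcev Lie algebra \cite[Appendix~A]{Quillen}. The Poincar\'e--Birkhoff--Witt decomposition is natural and respects the filtrations. So $\mathfrak p_N^\vee$ is a direct summand of the filtered $\Gamma$-module $\cO_{1,N}$.

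On the $k$th graded piece, the projector is the element of $\Q S_k$ that cuts out $\Lie(k)$. The action of $S_k$ on $(H^\vee)^{\otimes k}$ differs from its action on the normalized cohomology of $\Sigma_g^k$ by the sign character. The spectral sequence for $\mathfrak p_N^\vee$ is therefore obtained from direct summands of the complexes $P^{(n)}_{\leq N}(1)$ with chain groups of dimension $l(n,k)$. It degenerates at $E_2$, and each summand has homology only in degree $u$. The formula is its Euler characteristic.
\end{proof}

\subsection{Arbitrary polynomial functors}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
Define a cochain complex in $\An$ by
\[
\cC^q(F_r)=\bigcup_NC^q(\Gamma;\cO_{r,N}),
\]
using inhomogeneous group cochains. For any polynomial functor $M$, equation \eqref{eq:yoneda} gives an isomorphism of complexes
\[
\Hom(M,\cC^*)=C^*(\Gamma;M(\pi)^\vee).
\]
In each degree the right side is exact in $M$. Polynomial functors generate $\An$ and are closed under subfunctors, so each $\cC^q$ is injective by Baer's criterion. Thus $H^*(\Gamma;M(\pi)^\vee)$ is the hyper-Ext of $M$ into $\cC^*$.

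Choose cocycles representing a homogeneous basis of $K$. Multiplying these cocycles by invariant functions gives a map of complexes of functors
\[
K\otimes\cV\longrightarrow\cC^*,
\]
where the source has zero differential. By Proposition~\ref{prop:limit}, this map is a quasi-isomorphism. Hence
\[
K\otimes\Ext^*(M,\cV)\ \cong\ H^*(\Gamma;M(\pi)^\vee).
\]
The component of this isomorphism indexed by a basis element of $K$ is the component indexed by $1$, followed by cup product with that element. So the isomorphism is $K$-linear. Finally, $\cV\cong\bigoplus_n\cW_n$ by Proposition~\ref{prop:split}, and $\Ext^*(M,-)$ commutes with direct sums because $M$ has finite length.
\end{proof}

\begin{example}
A diagram with one chord is nonzero in $\cF_1(r)$ exactly when the chord joins different strands. Thus $\cW_1(G)=\bigwedge^2H_1(G;\Q)$, and the corresponding invariant functions are the algebraic intersection numbers of pairs of loops. Take $M(G)=H_1(G;\Q)$. The Malcev Lie algebra of $G/\gamma_3G$ is a nonsplit extension of $M$ by $\cW_1$. Under Theorem~\ref{thm:functor}, its class spans the one-dimensional space $H^1(\Gamma;H_1(\pi;\Q)^\vee)$.
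\end{example}

\end{document}
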